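\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\L}{\Lambda}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title[Weak solutions for generalized SQG]{A short proof of global weak existence for generalized SQG in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Q.~Nguyen's theorem that the inviscid generalized surface quasi-geostrophic equations with singular velocity have global $L^2$ weak solutions in bounded planar domains. Energy estimates for the resolvent of the Laplacian show that the commutators in the weak formulation are compact operators, and the solution is then a limit of Galerkin approximations. The proof uses neither heat kernel bounds nor viscous regularization, and it extends to arbitrary bounded open sets.
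\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded open set $\Omega\subset\mathbb R^2$ with smooth boundary, and write $\L$ for the square root of the Dirichlet Laplacian on $\Omega$. This note concerns the active scalar equation
\begin{equation}\label{gSQG}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\psi,\qquad \psi=\L^{-\alpha}\theta,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. For $\alpha=2$ this is the vorticity form of the Euler equations, and for $\alpha=1$ it is the surface quasi-geostrophic (SQG) equation. We treat the range $0<\alpha<1$, in which the velocity is rougher than the scalar.

Global $L^2$ weak solutions of SQG go back to Resnick \cite{Res}, who found a commutator structure that makes the nonlinearity weakly continuous. Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} treated $\alpha\in(0,1)$ on the torus; see \cite{IM,DY} for recent work in the absence of boundaries. In bounded domains, existence is due to Constantin and H.~Q.~Nguyen \cite{CN} for $\alpha=1$, and to H.~Q.~Nguyen \cite{Ngu} for $\alpha\in(0,1)$. Later results for $\alpha=1$ include the inviscid limit \cite{CIN} and existence for data in $L^{4/3,2}$ \cite{CIN2}. These four papers all rely on pointwise bounds for the Dirichlet heat kernel and its gradient. Also for $\alpha=1$, Abdo and Lin \cite{AL} show that the tested nonlinearity is continuous in the norm of $D(\L^{-1/2})$.

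When $\alpha<1$ and $\theta\in L^2(\Omega)$, the product $u\theta$ has no direct meaning. Following \cite{Ngu}, one replaces $\int_\Omega\theta u\cdot\nabla\phi\,dx$ by
\begin{equation}\label{N}
\cN(\psi,\phi)=\frac12\int_\Omega[\L^\alpha,\nabla^\perp]\psi\cdot\nabla\phi\,\psi\,dx
-\frac12\int_\Omega\L^{-1+\alpha}\nabla^\perp\psi\cdot\L^{1-\alpha}[\L^\alpha,\nabla\phi]\psi\,dx,
\end{equation}
where $[A,B]=AB-BA$. Lemma \ref{lem:N} below shows that both integrals converge. We reprove the following result.

\begin{theo}[{\cite[Theorem 1.1]{Ngu}}]\label{main}
For every $\alpha\in(0,1)$ and $\theta_0\in L^2(\Omega)$ there is a function $\theta\in L^\infty([0,\infty);L^2(\Omega))$ with the following properties, where $\psi=\L^{-\alpha}\theta$.
\begin{enumerate}
\item[(a)] For all $T>0$ and $\phi\in C_0^\infty(\Omega\times(0,T))$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\theta\,\partial_t\phi\,dx\,dt+\int_0^T\cN(\psi,\phi)\,dt=0.
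\end{equation}
\item[(b)] $\theta\in C([0,\infty);H^{-\eps}(\Omega))$ for every $\eps>0$, and $\theta(0)=\theta_0$.
\item[(c)] $\|\theta(t)\|_{L^2(\Omega)}\le\|\theta_0\|_{L^2(\Omega)}$ for every $t\ge0$.
\item[(d)] $\psi\in C([0,\infty);D(\L^{\alpha-\eps}))$ for every $\eps>0$, and $\|\psi(t)\|_{D(\L^{\alpha/2})}=\|\psi(0)\|_{D(\L^{\alpha/2})}$ for every $t\ge0$.
\end{enumerate}
\end{theo}

The proof in \cite{Ngu} rests on three commutator theorems, one of them imported from \cite{CN}, which come from heat kernel bounds and the Hardy--Littlewood--Sobolev inequality. It uses a second representation of $\cN$ for the compactness argument. It also takes two successive limits, a Galerkin limit at fixed viscosity and then an inviscid limit, each through the Aubin--Lions lemma. We replace these steps by two observations.

First, both commutators in \eqref{N} are \emph{compact} operators from $D(\L^\alpha)$ to $L^2(\Omega)$, so $\cN$ is weakly continuous as it stands. Once fractional powers are written in terms of the resolvent $(\mu-\Delta)^{-1}$, compactness follows from Caccioppoli's inequality for one commutator and from the Leibniz rule for the other.

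Second, the Galerkin scheme for \eqref{gSQG} converges without viscosity. The obstacle described in \cite[Remark 3.6]{Ngu} is that the projection $\P_m\phi$ of a test function is not compactly supported, while $u_m\theta_m$ has no uniform $L^1$ bound. A uniform bound is not needed, however. In terms of the $m$th eigenvalue $\lambda_m$, the term $u_m\cdot\nabla\theta_m$ is $O(\lambda_m^{1-\alpha/2})$ in $L^1$, and $\phi-\P_m\phi$ is $O(\lambda_m^{-1})$ in $L^\infty$.

We keep from \cite{Res,CN,Ngu} the algebraic identity behind \eqref{N} and the Galerkin system with its two conservation laws, and we include their proofs. No estimate from those papers is assumed.

Section \ref{sec:pre} fixes notation and states the two commutator estimates. Section \ref{sec:proof} deduces Theorem \ref{main} from them, and the two appendices prove them.

\section{Preliminaries}\label{sec:pre}

Throughout, $\alpha\in(0,1)$, $\|\cdot\|$ is the norm of $L^2=L^2(\Omega)$, and $\partial$ stands for $\partial_1$ or $\partial_2$. Constants $C$ depend only on $\Omega$ and $\alpha$.

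\subsection{Fractional Laplacian}
Let $(w_j)$ be an orthonormal basis of $L^2$ of Dirichlet eigenfunctions, with $-\Delta w_j=\lambda_jw_j$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Let $\P_m$ be the projection onto the span of $w_1,\dots,w_m$. For $s\in\mathbb R$ and a series $f=\sum f_jw_j$, set
\[
\L^sf=\sum_j\lambda_j^{s/2}f_jw_j,\qquad \|f\|_{D(\L^s)}^2=\sum_j\lambda_j^sf_j^2,
\]
and let $D(\L^s)$ be the space of series for which this norm is finite. Since $\lambda_j\to\infty$, the inclusion $D(\L^s)\subset D(\L^r)$ is compact for $s>r$. As usual, $D(\L)=H^1_0$ with norm $\|\nabla f\|$, $D(\L^{-1})=H^{-1}$, and every $D(\L^s)$ contains $C_0^\infty(\Omega)$. Moreover $D(\L^2)=H^2\cap H^1_0$, so that
\begin{equation}\label{sup}
\|f\|_{L^\infty}\le C\|f\|_{D(\L^2)}.
\end{equation}
The derivative $\partial$ is bounded from $H^1_0$ to $L^2$ and from $L^2$ to $H^{-1}$. Interpolation between these weighted $\ell^2$ spaces \cite[Chapter 1]{LM} gives
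\begin{equation}\label{grad}
\|\L^{\alpha-1}\partial f\|\le C\|f\|_{D(\L^\alpha)}.
\end{equation}

For $\mu>0$, let $R_\mu$ be the operator that multiplies $f_j$ by $(\mu+\lambda_j)^{-1}$. For $f\in L^2$, the function $v=R_\mu f$ is the unique solution in $H^1_0$ of $(\mu-\Delta)v=f$. From $\lambda_j^{1/2}(\mu+\lambda_j)^{-1}\le(\mu+\lambda_1)^{-1/2}$ we get
\begin{equation}\label{res}
\|R_\mu f\|_{D(\L^{s+1})}\le(\mu+\lambda_1)^{-1/2}\|f\|_{D(\L^s)},\qquad s\in\mathbb R.
\end{equation}
With $c=\pi^{-1}\sin(\pi\alpha/2)$, Balakrishnan's formulas \cite{Bal} read
\begin{equation}\label{bal}
\L^{-\alpha}f=c\int_0^\infty\mu^{-\alpha/2}R_\mu f\,d\mu,\qquad
\L^{\alpha}f=c\int_0^\infty\mu^{\alpha/2-1}(f-\mu R_\mu f)\,d\mu.
\end{equation}
On each $w_j$ they reduce to $\int_0^\infty r^{\sigma-1}(1+r)^{-1}dr=\pi/\sin(\pi\sigma)$, $0<\sigma<1$. For $f\in D(\L^s)$, the first integral converges absolutely in $D(\L^s)$, where $R_\mu$ has norm $(\mu+\lambda_1)^{-1}$. The second converges absolutely in $D(\L^{s-1})$, by \eqref{res} and $f-\mu R_\mu f=\L^2R_\mu f$.

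\subsection{Commutator estimates}
Let $a\in C_0^\infty(\Omega)$. The operators $[\L^\alpha,\partial]$ and $\L^{1-\alpha}[\L^\alpha,a]$ are well defined and bounded from $D(\L^\alpha)$ to $H^{-1}$, because each of their terms is; for the term $\L^\alpha\partial$ this is \eqref{grad}. Cancellation between the terms gives more.

\begin{prop}\label{prop:A}
For all $\psi\in D(\L^\alpha)$,
\begin{equation}\label{estA}
\|a[\L^\alpha,\partial]\psi\|\le C\|a\|_{C^2}\|\psi\|.
\end{equation}
In particular, $a[\L^\alpha,\partial]$ is compact from $D(\L^\alpha)$ to $L^2$.
\end{prop}

\begin{prop}\label{prop:B}
The operator $\L^{1-\alpha}[\L^\alpha,a]$ is compact from $D(\L^\alpha)$ to $L^2$, with norm at most $C\|a\|_{C^2}$.
\end{prop}

The norm bounds here are weaker $L^2$ versions of \cite[Theorem 2.2]{CN} and \cite[Theorem 2.5]{Ngu}. They show in particular that our commutators coincide with those of \cite{Ngu}, which are defined by continuous extension from $C_0^\infty(\Omega)$. The proofs are in Appendices \ref{app:A} and \ref{app:B}.

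\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Commutator representation}

\begin{lemm}\label{lem:N}
Let $\phi\in C_0^\infty(\Omega)$.
\begin{enumerate}
\item[(i)] For $\psi\in D(\L^\alpha)$ the integrals in \eqref{N} converge, and $|\cN(\psi,\phi)|\le C\|\phi\|_{C^3}\|\psi\|_{D(\L^\alpha)}^2$.
\item[(ii)] If $\psi_m\rightharpoonup\psi$ weakly in $D(\L^\alpha)$, then $\cN(\psi_m,\phi)\to\cN(\psi,\phi)$.
\item[(iii)] If $\psi$ is a finite linear combination of eigenfunctions, $\theta=\L^\alpha\psi$ and $u=\nabla^\perp\psi$, then $\cN(\psi,\phi)=\int_\Omega\theta u\cdot\nabla\phi\,dx$.
\end{enumerate}
\end{lemm}

\begin{proof}
In components, $\cN(\psi,\phi)$ is a sum of four terms $\pm\frac12\int_\Omega B\psi\,K\psi\,dx$, where
\[
(B,K)=\big(\mathrm{Id},\ a[\L^\alpha,\partial]\big)\quad\text{or}\quad
(B,K)=\big(\L^{\alpha-1}\partial,\ \L^{1-\alpha}[\L^\alpha,a]\big),
\]
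and $a$ is a first derivative of $\phi$. As maps from $D(\L^\alpha)$ to $L^2$, the operator $B$ is bounded by \eqref{grad}, and $K$ is compact with norm at most $C\|\phi\|_{C^3}$ by Propositions \ref{prop:A} and \ref{prop:B}. This gives (i). It also gives (ii), since $B\psi_m\rightharpoonup B\psi$ weakly and $K\psi_m\to K\psi$ strongly in $L^2$.

For (iii), note that $\psi\nabla\phi\in C_0^\infty(\Omega)$, and put
\[
I=\int_\Omega\theta u\cdot\nabla\phi\,dx,\qquad J=\int_\Omega u\cdot\L^\alpha(\psi\nabla\phi)\,dx.
\]
Powers of $\L$ are symmetric, and $\nabla^\perp\cdot(\psi\nabla\phi)=u\cdot\nabla\phi$. Hence the first integral in \eqref{N} equals $J-\int_\Omega\nabla^\perp\theta\cdot\psi\nabla\phi\,dx=J+I$. The second equals $\int_\Omega u\cdot[\L^\alpha,\nabla\phi]\psi\,dx=J-I$. Half their difference is $I$.
\end{proof}

\subsection{Galerkin approximations}
In the span of $w_1,\dots,w_m$, consider the quadratic ordinary differential equation
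\begin{equation}\label{gal}
\partial_t\theta_m+\P_m(u_m\cdot\nabla\theta_m)=0,\qquad\theta_m(0)=\P_m\theta_0,
\end{equation}
where $\psi_m=\L^{-\alpha}\theta_m$ and $u_m=\nabla^\perp\psi_m$. We test it with $\theta_m$ and with $\psi_m$, which both lie in that span. Since $\int_\Omega\nabla^\perp f\cdot\nabla g\,dx=0$ for $f,g\in H^1_0$, we find
\[
\frac d{dt}\|\theta_m\|^2=-\int_\Omega\nabla^\perp\psi_m\cdot\nabla(\theta_m^2)\,dx=0,\qquad
\frac d{dt}\|\psi_m\|_{D(\L^{\alpha/2})}^2=-\int_\Omega\nabla^\perp(\psi_m^2)\cdot\nabla\theta_m\,dx=0.
\]
So the solution is global, and for all $t\ge0$,
\begin{equation}\label{cons}
\|\psi_m(t)\|_{D(\L^\alpha)}=\|\theta_m(t)\|\le\|\theta_0\|,\qquad
\|\psi_m(t)\|_{D(\L^{\alpha/2})}=\|\psi_m(0)\|_{D(\L^{\alpha/2})}.
\end{equation}

Now test \eqref{gal} with $\phi\in C_0^\infty(\Omega)$. Write $\P_m\phi=\phi-(\phi-\P_m\phi)$, integrate by parts in the first resulting term, and apply Lemma \ref{lem:N}(iii):
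\[
\int_\Omega\partial_t\theta_m\,\phi\,dx=\cN(\psi_m,\phi)+\int_\Omega(u_m\cdot\nabla\theta_m)(\phi-\P_m\phi)\,dx.
\]
The function $\theta_m$ contains only modes $j\le m$, and $\phi-\P_m\phi$ only modes $j>m$. Therefore \eqref{cons} and \eqref{sup} give
\[
\|u_m\|\le\lambda_m^{(1-\alpha)/2}\|\theta_0\|,\qquad
\|\nabla\theta_m\|\le\lambda_m^{1/2}\|\theta_0\|,\qquad
\|\phi-\P_m\phi\|_{L^\infty}\le C\lambda_m^{-1}\|\Delta^2\phi\|.
\]
Multiplying these three bounds, we obtain at every time
\begin{equation}\label{error}
\Big|\int_\Omega\partial_t\theta_m\,\phi\,dx-\cN(\psi_m,\phi)\Big|\le C\lambda_m^{-\alpha/2}\|\theta_0\|^2\|\Delta^2\phi\|.
\end{equation}

\subsection{Passage to the limit}
For each $\phi\in C_0^\infty(\Omega)$, the functions $t\mapsto\int_\Omega\theta_m(t)\phi\,dx$ are bounded and Lipschitz uniformly in $m$, by \eqref{cons}, \eqref{error} and Lemma \ref{lem:N}(i). Choose a countable set of such $\phi$ that is dense in $L^2$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along one subsequence the corresponding functions all converge locally uniformly on $[0,\infty)$. By \eqref{cons}, the same then holds for every $\phi\in L^2$. Thus there is a weakly continuous, hence measurable, map $\theta:[0,\infty)\to L^2$ such that, with $\psi=\L^{-\alpha}\theta$,
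\begin{equation}\label{conv}
\theta_m(t)\rightharpoonup\theta(t)\ \text{ in }L^2,\qquad
\psi_m(t)\rightharpoonup\psi(t)\ \text{ in }D(\L^\alpha),\qquad\text{for every }t\ge0.
\end{equation}

Let $\phi\in C_0^\infty(\Omega\times(0,T))$. Applying \eqref{error} to $\phi(\cdot,t)$ and integrating by parts in time gives
\[
\int_0^T\!\!\int_\Omega\theta_m\,\partial_t\phi\,dx\,dt+\int_0^T\cN(\psi_m,\phi)\,dt=O(\lambda_m^{-\alpha/2}).
\]
By \eqref{cons}, \eqref{conv} and Lemma \ref{lem:N}(i), (ii), both time integrands are uniformly bounded and converge for every $t$ to those in \eqref{weak}. Dominated convergence proves (a).

From \eqref{conv} we get $\theta(0)=\theta_0$, and (c) follows from weak lower semicontinuity of the norm. The inclusions $L^2\subset H^{-\eps}$ and $D(\L^\alpha)\subset D(\L^{\alpha-\eps})$ are compact, so weak continuity in time implies the strong continuity asserted in (b) and (d). For the same reason $\psi_m(t)\to\psi(t)$ strongly in $D(\L^{\alpha/2})$ for every $t\ge0$, and the last identity in \eqref{cons} passes to the limit. This proves Theorem \ref{main}.\qed

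\begin{rema}
The theorem holds in every bounded open set $\Omega\subset\mathbb R^2$, with $H^{-\eps}$ read as $D(\L^{-\eps})$. Indeed, smoothness of the boundary is used only to obtain \eqref{sup}, which also makes the $w_j$ bounded and $\P_m$ defined on $L^1$. In general, for $f\in D(\L^2)$ let
\[
U(x)=\frac1{2\pi}\int_\Omega\log\frac{\operatorname{diam}\Omega}{|x-y|}\,|\Delta f(y)|\,dy.
\]
Then $U\in H^1(\Omega)$, $U\ge0$ and $-\Delta U=|\Delta f|$ in $\Omega$. Since $f\in H^1_0$, the weak maximum principle gives $|f|\le U$. The Cauchy--Schwarz inequality gives $U\le C\|\Delta f\|$, and \eqref{sup} follows.
\end{rema}

\appendix

\section{Proof of Proposition \ref{prop:A}}\label{app:A}

The operator $[\L^\alpha,\partial]$ is continuous from $D(\L^\alpha)$ to $H^{-1}$, so by density it suffices to prove \eqref{estA} for $\psi\in H^1_0$. Apply the second formula in \eqref{bal} to $\partial\psi\in L^2$ and to $\psi\in H^1_0$. This gives, with convergence in $H^{-1}$,
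\begin{equation}\label{repA}
[\L^\alpha,\partial]\psi=c\int_0^\infty\mu^{\alpha/2}h_\mu\,d\mu,\qquad h_\mu=\partial R_\mu\psi-R_\mu\partial\psi.
\end{equation}
By \eqref{res} with $s=0$ and $s=-1$,
\[
\|h_\mu\|\le2(\mu+\lambda_1)^{-1/2}\|\psi\|.
\]
Moreover $(\mu-\Delta)h_\mu=\partial\psi-\partial\psi=0$ in $\Omega$, so $h_\mu$ is smooth in the interior. Testing this equation with $b^2h_\mu$, where $b\in C_0^\infty(\Omega)$, yields Caccioppoli's identity
\[
\mu\|bh_\mu\|^2+\|\nabla(bh_\mu)\|^2=\|h_\mu\nabla b\|^2.
\]
We use it first with $b=a$ and then with $b=\partial_ia$:
\[
\mu^2\|ah_\mu\|^2\le\mu\sum_i\|h_\mu\,\partial_ia\|^2\le\sum_{i,j}\|h_\mu\,\partial_j\partial_ia\|^2\le C\|a\|_{C^2}^2\|h_\mu\|^2.
\]
Multiplying \eqref{repA} by $a$, we conclude that
\[
\|a[\L^\alpha,\partial]\psi\|\le C\|a\|_{C^2}\|\psi\|\int_0^\infty\mu^{\alpha/2-1}(\mu+\lambda_1)^{-1/2}\,d\mu.
\]
The integral is finite because $0<\alpha<1$, which proves \eqref{estA}. Compactness follows from that of the inclusion $D(\L^\alpha)\subset L^2$.\qed

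\section{Proof of Proposition \ref{prop:B}}\label{app:B}

As in \cite{Ngu}, expanding both sides shows that $\L^{1-\alpha}[\L^\alpha,a]=\L[a,\L^{-\alpha}]\L^\alpha$ on $D(\L^\alpha)$. It is therefore enough to show that $[a,\L^{-\alpha}]$ is compact from $L^2$ to $H^1_0$, with norm at most $C\|a\|_{C^2}$. We write it as a norm-convergent integral of compact operators, a familiar device in operator theory (compare \cite{BJ}).

Let $Mv=2\nabla a\cdot\nabla v+v\Delta a$. Then $M:H^1_0\to L^2$ has norm at most $C\|a\|_{C^2}$. If $f\in L^2$ and $v=R_\mu f$, then $av\in H^1_0$ and $(\mu-\Delta)(av)=af-Mv$. This says that $[a,R_\mu]=-R_\mu MR_\mu$, and the first formula in \eqref{bal} gives
\[
[a,\L^{-\alpha}]=-c\int_0^\infty\mu^{-\alpha/2}R_\mu MR_\mu\,d\mu.
\]
The operator $R_\mu:L^2\to H^1_0$ is norm continuous in $\mu$, and it is compact because it is bounded into $D(\L^2)$. So the integrand is a continuous family of compact operators from $L^2$ to $H^1_0$. By \eqref{res} with $s=0$, used twice, its norm is at most
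\[
C\|a\|_{C^2}\,\mu^{-\alpha/2}(\mu+\lambda_1)^{-1}.
\]
This is integrable on $(0,\infty)$. Hence the integral converges in operator norm, and it defines a compact operator of norm at most $C\|a\|_{C^2}$.\qed

\end{document}
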